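# An elementary proof of $L^p$ well-posedness for stochastic evolution equations with Wiener and Poisson noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marinelli, Prévôt and Röckner proved that semilinear stochastic evolution equations with Wiener and Poisson noise are well posed in the norm $(\mathbb E\sup_t|u(t)|^p)^{1/p}$, for $p\ge2$. We give a short proof of their theorem that needs only the $L^2$ construction of the stochastic integral. It uses no Itô formula, no Doob or Burkholder–Davis–Gundy inequality, no dilation theorem and no stopping times. They are replaced by one Taylor expansion and the inequality $2a\le1+a^2$.

## 1. Introduction

### The theorem

Let $H,K$ be real separable Hilbert spaces. Let $A$ generate a $C_0$-semigroup $S$ on $H$ with $|S(t)|\le e^{\eta t}$, where $\eta\ge0$. Fix a complete filtration $(\mathcal F_t)_{t\le T}$, with predictable $\sigma$-field $\mathcal P$.

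Let $W$ be a $Q$-Wiener process in $K$, and let $\mu$ be an independent Poisson measure on $[0,T]\times Z$ with $\sigma$-finite intensity $dt\otimes m$. As usual, their increments after time $t$ are independent of $\mathcal F_t$. Put $\bar\mu=\mu-dt\otimes m$ and consider
$$du=[Au+f(t,u)]\,dt+B(t,u)\,dW+\int_ZG(t,u_-,z)\,\bar\mu(dt,dz),\qquad u(0)=x.$$
The coefficients may be random. The maps $f,B$ are $\mathcal P\otimes\mathcal B(H)$-measurable, and $G$ is $\mathcal P\otimes\mathcal B(H)\otimes\mathcal Z$-measurable. The maps $f,G$ take values in $H$. The map $B$ takes values in the space $\mathcal L_2^Q$ of operators with finite norm $|b|_Q=|bQ^{1/2}|_{\rm HS}$.

To treat both noises at once, introduce the Banach space
$$V=\mathcal L_2^Q\times(L^2\cap L^p)(m;H),\qquad \|(b,g)\|=|b|_Q+\max\big(|g|_{L^2(m)},|g|_{L^p(m)}\big).$$
For $\varphi=(b,g)$ write $\int\varphi\,d\xi=\int b\,dW+\iint g\,d\bar\mu$, and put $\Sigma=(B,G)$. Let $\mathbb L^p=L^p(\Omega,\mathcal F_0;H)$. Let $\mathbb S^p$ be the Banach space of adapted càdlàg processes with norm $(\mathbb E\sup_{t\le T}|u(t)|^p)^{1/p}$.

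**Theorem 1** ([1, Theorem 2.4]). *Let $p\ge2$. Suppose there are $h\in L^p(0,T)$ and $a\in H$ such that, almost surely, for all $s,t\in[0,T]$ and $y,y'\in H$,*
$$|S(s)(f(t,y)-f(t,y'))|+\|\Sigma(s,y)-\Sigma(s,y')\|\le h(s)|y-y'|,\tag{1}$$
$$|S(s)f(t,a)|^2+|B(s,a)|_Q^2+\int_Z\big(|G(s,a,z)|^2+|G(s,a,z)|^p\big)\,m(dz)\le h(s).\tag{2}$$
*Then for each $x\in\mathbb L^p$ there is a unique $u=u^x\in\mathbb S^p$ such that, for each $t$, almost surely*
$$u(t)=S(t)x+\int_0^tS(t-s)f(s,u(s-))\,ds+\int_0^tS(t-s)\Sigma(s,u(s-))\,d\xi(s).\tag{3}$$
*The map $x\mapsto u^x$ is Lipschitz from $\mathbb L^p$ to $\mathbb S^p$.*

*Moreover, $u_-$, with $u_-(0)=x$, is a predictable modification of $u$. If $w$ is predictable, $\sup_t\mathbb E|w(t)|^p<\infty$, and $w$ solves (3) with $w(s)$ in the integrands, then $w$ is a modification of $u$.*

In [1] the solution is called both càdlàg and predictable. This must be read up to modification, since a Poisson process is not predictable. The last paragraph of the theorem gives the predictable formulation.

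### Known proofs

The $L^2$ theory is due to Kotelenez [2]. For general $p$, the difficulty is a maximal inequality for the last integral in (3), which is not a martingale in $t$. There are three known approaches to such inequalities; see the recent overview in [3].

1. **Dilation.** Following Hausenblas and Seidler [4], the proof in [1] reduces to martingales by Sz.-Nagy's dilation theorem. The martingale inequality, which goes back to Novikov, is proved with Itô's formula for jump processes, a Taylor estimate, Doob's inequality and truncation. A separate maximal inequality is quoted for the Wiener term. The survey [5] collects many proofs of the martingale inequality and regards this one as probably the most elementary. The later well-posedness theorem of Marinelli and Scarpa [6] quotes its jump estimate from [5].

2. **Itô's formula.** One applies Itô's formula to a power of the norm of a regularised convolution, and bounds the martingale term by a Burkholder–Davis–Gundy inequality [7, 8].

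3. **Time discretisation.** This idea goes back to Kotelenez. Van Neerven and Veraar [9] prove a Burkholder–Rosenthal inequality for martingale differences interlaced with contractions, extending Pinelis's exponential and good-$\lambda$ estimates. Zorin-Kranich [10] proves a weighted inequality for such sequences with a five-variable Bellman function and a long case analysis. His $L^p$ bounds then follow by duality and Doob's inequality.

### What is new

The contribution is the proof. It follows the third approach, but obtains the discrete maximal inequality in a few lines from the function
$$U(x,r)=r^p+\frac{|x|^{2p}}{r^p},$$
where $r$ stands for the running maximum. Applying a contraction to $x$ cannot increase $U$, and neither can updating the maximum. So the semigroup and the supremum, which are the reasons for the tools listed above, need no separate treatment. The same argument covers both noises and all $p\ge2$.

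Proving martingale inequalities with special functions is Burkholder's method; see [11] for pathwise versions. The expression $r+|x|^2/r$ occurs inside the function used for first moments in [10], and $U$ is this expression evaluated at $p$-th powers. I have not found this use of it in the literature. The inequalities in Lemma 3 and Proposition 4 are known, and [9] has much better constants.

Sections 2–4 contain the whole proof of Theorem 1. An appendix treats differentiability in $x$, which [1] deduces under further hypotheses.

## 2. The discrete inequality

Put $c_p=p^24^p$.

**Lemma 2.** *If $x,d\in H$, $r>0$ and $|x|\le r$, then*
$$U(x+d,\,r\vee|x+d|)\le U(x,r)+2p\,\frac{|x|^{2p-2}}{r^p}\langle x,d\rangle+c_p\big(r^{p-2}|d|^2+|d|^p\big).$$

*Proof.* By homogeneity we may take $r=1$.

Suppose $|d|\le1$. Since $2|x+d|^p\le1+|x+d|^{2p}$, the left side is at most $1+|x+d|^{2p}$. Now apply Taylor's formula. On the ball of radius $2$, the Hessian of $|\cdot|^{2p}$ has norm at most $2p(2p-1)2^{2p-2}\le c_p$.

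Suppose $|d|>1$. The left side is at most $2(2|d|)^p$, the linear term is at least $-2p|d|^p$, and $2^{p+1}+2p\le c_p$. ∎

**Lemma 3.** *Let $P$ be a linear contraction on $H$. Let $d_1,\dots,d_n\in L^p(\Omega;H)$ be martingale differences for a filtration $(\mathcal G_k)$. Put*
$$X_0=0,\qquad X_k=PX_{k-1}+d_k,\qquad\sigma^2=\sum_k\mathbb E(|d_k|^2\mid\mathcal G_{k-1}).$$
*Then*
$$\mathbb E\max_k|X_k|^p\le(2c_p)^{p/2}\,\mathbb E\sigma^p+2c_p\sum_k\mathbb E|d_k|^p.$$

*Proof.* Fix $\varepsilon>0$ and put $R_k=\varepsilon\vee\max_{j\le k}|X_j|$, which lies in $L^p$. Apply Lemma 2 with $x=PX_{k-1}$, $r=R_{k-1}$ and $d=d_k$.

The vector paired with $d_k$ is $\mathcal G_{k-1}$-measurable and has norm at most $2pR_{k-1}^{p-1}$. The linear term is therefore integrable and has mean zero. Also $U(PX_{k-1},r)\le U(X_{k-1},r)$. Hence
$$\mathbb EU(X_k,R_k)\le\mathbb EU(X_{k-1},R_{k-1})+c_p\,\mathbb E\Big[R_{k-1}^{p-2}\,\mathbb E(|d_k|^2\mid\mathcal G_{k-1})+|d_k|^p\Big].$$
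Sum over $k$, using $U(X_n,R_n)\ge R_n^p$ and $R_{k-1}\le R_n$:
$$\mathbb ER_n^p\le\varepsilon^p+c_p\,\mathbb E(R_n^{p-2}\sigma^2)+c_p\sum_k\mathbb E|d_k|^p.$$
Distinguishing whether or not $2c_p\sigma^2\le R_n^2$, we see that
$$c_pR_n^{p-2}\sigma^2\le\tfrac12R_n^p+\tfrac12(2c_p)^{p/2}\sigma^p.$$
Subtract $\frac12\mathbb ER_n^p$ and let $\varepsilon\to0$. ∎

## 3. Stochastic convolutions

**Proposition 4.** *Let $\varphi$ be a predictable $V$-valued process with $\mathbb E\int_0^T\|\varphi\|^p\,ds<\infty$. Then $\int_0^tS(t-s)\varphi(s)\,d\xi(s)$ has a modification $Y\in\mathbb S^p$, and*
$$\mathbb E\sup_{t\le T}|Y(t)|^p\le C(p,T,\eta)\;\mathbb E\int_0^T\|\varphi(s)\|^p\,ds.\tag{4}$$
*For each fixed $t$, $Y(t-)=Y(t)$ almost surely.*

*Proof.* Replacing $S(t)$ by $e^{-\eta t}S(t)$ and $\varphi(s)$ by $e^{-\eta s}\varphi(s)$, we may assume $\eta=0$.

Let $V_0$ consist of the pairs $(b,g)\in V$ in which $b$ is bounded and of finite rank, $g$ is simple, and both have range in $D(A)$. This is a dense subspace of $V$. Call a predictable process *elementary* if it takes finitely many values, all in $V_0$, and is constant in time on each interval $(t_{k-1},t_k]$ of a dyadic grid $t_k=k\delta$, $\delta=2^{-\ell}T$. Dyadic predictable rectangles generate $\mathcal P$ on $\Omega\times(0,T]$, so elementary processes are dense in $L^p(\mathcal P;V)$.

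It suffices to treat elementary $\varphi$. Indeed, (4) then extends the linear map $\varphi\mapsto Y\in\mathbb S^p$ by density. The $L^2$ isometry identifies the limit at each $t$, and uniform limits preserve the last assertion.

Fix an elementary $\varphi$ and put $M(t)=\int_0^t\varphi\,d\xi$. For all sufficiently fine dyadic grids, consider the Riemann sums
$$Y_\delta(t)=\sum_kS(t-t\wedge t_k)\big[M(t\wedge t_k)-M(t\wedge t_{k-1})\big].$$

*Convergence.* By the isometry and strong continuity, $Y_\delta(t)$ converges in $L^2$ to $\int_0^tS(t-s)\varphi(s)\,d\xi(s)$.

The process $M$ is càdlàg with values in a finite-dimensional subspace of $D(A)$, so $AM$ is càdlàg too. Let $\lfloor s\rfloor$ denote the last grid point in $[0,s]$. Summation by parts gives
$$Y_\delta(t)=M(t)+\int_0^tS(t-s)AM(\lfloor s\rfloor)\,ds.$$
On each path, this converges uniformly in $t$ to
$$Y(t):=M(t)+\int_0^tS(t-s)AM(s)\,ds.$$
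So $Y$ is an adapted càdlàg modification of the convolution. Its jumps are those of $M$, so it almost surely has none at a given time.

*Moments of one increment.* For a constant $(b,g)\in V_0$, the variable $d=\int_0^\delta(b,g)\,d\xi$ is centred and satisfies
$$\mathbb E|d|^2\le\delta\|(b,g)\|^2,\qquad\mathbb E|d|^p\le\delta\|(b,g)\|^p+o(\delta).\tag{5}$$
The first bound follows from the isometry, and so does the second if $p=2$.

Let $p>2$. The Wiener part and the compensator have $L^p$ norms $O(\delta^{1/2})$ and $O(\delta)$, and both are $o(\delta^{1/p})$. Put $\lambda=m(g\ne0)<\infty$. If $\lambda>0$, what remains is a compound Poisson sum of $N$ jumps, where $\mathbb EN=\lambda\delta$ and each jump has $p$-th moment $\lambda^{-1}|g|^p_{L^p(m)}$. By Minkowski's inequality conditionally on $N$, the $p$-th moment of this sum is at most
$$\mathbb E(N^p)\,\lambda^{-1}|g|_{L^p(m)}^p=(\delta+O(\delta^2))\,|g|_{L^p(m)}^p.$$
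This proves (5).

*The estimate.* The variables $X_k=Y_\delta(t_k)$ satisfy
$$X_k=S(\delta)X_{k-1}+d_k,\qquad d_k=M(t_k)-M(t_{k-1}).$$
Apply (5) to $d_k$ conditionally on $\mathcal F_{t_{k-1}}$. The error is uniform because $\varphi$ takes finitely many values. Lemma 3 gives
$$\mathbb E\max_k|Y_\delta(t_k)|^p\le(2c_p)^{p/2}\,\mathbb E\Big(\int_0^T\|\varphi\|^2ds\Big)^{p/2}+2c_p\,\mathbb E\int_0^T\|\varphi\|^pds+o(1).$$
As $\delta\to0$, $\max_k|Y_\delta(t_k)|\to\sup_t|Y(t)|$, by uniform convergence and right continuity. Fatou's lemma and Hölder's inequality give (4). ∎

## 4. Proof of Theorem 1

By (1) and (2), after replacing $h$ with a constant multiple of $1+h$, we may assume
$$h\ge1,\qquad|S(s)f(t,y)|+\|\Sigma(s,y)\|\le h(s)(1+|y|).$$
Let $\mathcal X$ be the space of predictable $H$-valued processes $v$ with $\mathbb E\int_0^Th^p|v|^p\,ds<\infty$, modulo $\mathbb P\otimes dt$-null sets. For $v\in\mathcal X$, let $\Phi_xv$ be the right side of (3) with $v(s)$ in place of $u(s-)$.

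*The process $\Phi_xv$ lies in $\mathbb S^p$.* Proposition 4 handles the stochastic term. Let $F$ be the drift term and put $p'=p/(p-1)\le p$. For $r\le t$, Hölder's inequality gives
$$|F(t)-S(t-r)F(r)|\le\int_r^th(t-s)(1+|v(s)|)\,ds\le\|h\|_{L^{p'}(0,t-r)}\,\big\|1+|v|\big\|_{L^p(0,T)}.$$
With $r=0$, this shows that $F$ is well defined and $\mathbb E\sup_t|F(t)|^p<\infty$. It also shows that on $[r,r+\delta]$ the path $F$ is uniformly close to the continuous function $S(\cdot-r)F(r)$. The error tends to zero with $\delta$, uniformly in $r$. Hence $F$ is continuous.

*Contraction.* Estimate the difference of two drift terms by (1) and Hölder's inequality. Estimate the difference of two stochastic terms by (1) and (4), with the integrand cut off at time $t$. Since $h\ge1$, there is a constant $c>0$ such that, with $k=ch^p\in L^1(0,T)$,
$$\mathbb E\sup_{r\le t}|\Phi_xv(r)-\Phi_yw(r)|^p\le c\,\mathbb E|x-y|^p+\int_0^tk(s)\,\mathbb E|v(s)-w(s)|^p\,ds.\tag{6}$$
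Put $\kappa(t)=\int_0^tk$, and give $\mathcal X$ the Bielecki-type norm
$$\|v\|_{\mathcal X}^p=\int_0^Tk(t)e^{-2\kappa(t)}\,\mathbb E|v(t)|^p\,dt.$$
This makes $\mathcal X$ an $L^p$ space, so it is complete. Multiply (6) by $k(t)e^{-2\kappa(t)}$ and integrate. Since $\int_s^Tke^{-2\kappa}\le\frac12e^{-2\kappa(s)}$, we get
$$\|(\Phi_xv)_--(\Phi_yw)_-\|_{\mathcal X}^p\le\tfrac c2\,\mathbb E|x-y|^p+\tfrac12\|v-w\|_{\mathcal X}^p.\tag{7}$$
Thus $v\mapsto(\Phi_xv)_-$ has a unique fixed point $v^x\in\mathcal X$, and $u^x=\Phi_xv^x\in\mathbb S^p$ solves (3). By the last assertion of Proposition 4, $u^x_-$ is a modification of $u^x$.

*Uniqueness.* If $u\in\mathbb S^p$ solves (3), then $u_-$ is a fixed point, so $u=\Phi_xv^x=u^x$.

Now let $w$ be a predictable solution as in the theorem. Then $w\in\mathcal X$, and $w(t)=\Phi_xw(t)=(\Phi_xw)(t-)$ almost surely for each $t$. By Fubini's theorem $w$ is a fixed point. Hence $w(t)=\Phi_xv^x(t)=u^x(t)$ almost surely.

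*Lipschitz dependence.* By (7), $\|v^x-v^y\|_{\mathcal X}^p\le c\,\mathbb E|x-y|^p$. Inserting this in (6) gives
$$\mathbb E\sup_{t\le T}|u^x(t)-u^y(t)|^p\le c\big(1+e^{2\kappa(T)}\big)\,\mathbb E|x-y|^p.\qquad∎$$

## Appendix. Differentiability in the initial datum

Differentiability follows from the same contraction by subtracting equations, with no implicit function theorem. This direct approach is that of [6], and I claim no novelty for it.

As in [1, Theorems 2.7 and 2.8], let the coefficients be deterministic and independent of time. Put $\Gamma=(f,B,G)$ and $E_r=H\times V_r$, where $V_r$ is $V$ with exponent $r$ in place of $p$.

**Proposition 5.** *Let $\Gamma:H\to E_p$ be Lipschitz and $C^1$.*

*(a) The map $x\mapsto u^x$ is Gâteaux differentiable from $\mathbb L^p$ to $\mathbb S^p$. Its derivative in direction $y$ solves the linearised equation and is continuous in $(x,y)$.*

*(b) If $\Gamma$ is also Lipschitz into $E_q$, where $q>p$, then the map is $C^1$ from $\mathbb L^q$ to $\mathbb S^p$.*

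*(c) Suppose further that $q>2p$ and that $f$, $B$ and each $G(\cdot,z)$ are $C^2$. Suppose $f'',B''$ are bounded and $|G''(\cdot,z)|\le h_1(z)$, where $h_1\in(L^2\cap L^p)(m)$. Then the map is $C^2$ from $\mathbb L^q$ to $\mathbb S^p$, with bounded second derivative.*

*Proof.* Left limits are understood in integrands, and $\|\cdot\|_r$ is the $L^r$ norm on $\Omega$ or $\Omega\times[0,T]$. For a predictable $E_p$-valued $\rho$, let $J\rho$ be the sum of its deterministic and stochastic convolutions.

Let $\alpha$ be a bounded predictable $\mathcal L(H,E_p)$-valued process. The contraction in Section 4 gives a unique solution of
$$w=S(\cdot)y+J(\alpha w+\rho),\qquad\text{with}\quad\|w\|_{\mathbb S^p}\le C(\|y\|_p+\|\rho\|_p).\tag{8}$$
The constant depends on $\alpha$ only through its bound. For $\alpha=\alpha_x:=\Gamma'(u^x)$, write the solution as $w=D_xy+I_x\rho$. Under (b), Fatou's lemma shows that $\Gamma'$ is bounded in $\mathcal L(H,E_q)$. In that case the estimate for $\alpha_x$ holds with every exponent in $[p,q]$, as does Theorem 1.

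Call a family of multipliers *small* if it is uniformly bounded and tends to zero in measure. Its product with a fixed element of $L^p$ tends to zero in $L^p$, by dominated convergence. By Hölder's inequality, this convergence is uniform on bounded subsets of $L^r$ for any $r>p$.

Put
$$x'=x+y,\qquad\Delta=u^{x'}-u^x,\qquad\beta=\int_0^1\Gamma'(u^x+\theta\Delta)\,d\theta-\alpha_x.$$
By Theorem 1, $\beta$ and $\alpha_{x'}-\alpha_x$ are small as $y\to0$. The error $e=\Delta-D_xy$ solves $e=J((\alpha_x+\beta)e+\beta D_xy)$. Hence (8) gives $\|e\|_{\mathbb S^p}\le C\|\beta D_xy\|_p$. This proves differentiability in (a) and (b).

Next, let $w,w'$ solve (8) with the same data and with coefficients $\alpha_x,\alpha_{x'}$. Subtraction gives
$$w'-w=I_{x'}[(\alpha_{x'}-\alpha_x)w]=I_x[(\alpha_{x'}-\alpha_x)w'].\tag{9}$$
The first equality proves the continuity claims in (a) and (b).

Under (c), dominated convergence shows that $\Gamma\in C^2(H,E_p)$, with $\Gamma''$ bounded. Therefore $\alpha_{x'}-\alpha_x=(\Gamma''(u^x)+\gamma)(\Delta,\cdot)$ with $\gamma$ small. For $\|y'\|_q\le1$, the products $|\Delta|\,|D_{x'}y'|/\|y\|_q$ are bounded in $L^{q/2}$, and $q/2>p$. By (b) and interpolation between $L^p$ and $L^q$,
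$$\|\Delta-D_xy\|_{2p}=o(\|y\|_q),\qquad\|D_{x'}y'-D_xy'\|_{2p}=o(1),$$
uniformly in such $y'$. The second equality in (9) now gives, in $\mathbb S^p$,
$$D_{x'}y'-D_xy'=I_x\rho_x(y,y')+o(\|y\|_q),\qquad\rho_x(y_1,y_2):=\Gamma''(u^x)(D_xy_1,D_xy_2).$$
So the second derivative is $I_x\rho_x$, and it is bounded.

It remains to prove continuity. Let $y_1,y_2$ range over the unit ball of $\mathbb L^q$. The same estimates give $\|\rho_{x'}-\rho_x\|_p\to0$ uniformly. Restricting the jump component of $\rho_x$ to $\{h_1\le n\}$ changes it in $L^p(E_p)$ by an amount that tends to zero uniformly as $n\to\infty$. For fixed $n$, the restricted family is bounded in $L^{q/2}(E_{q/2})$. On this family $I_{x'}-I_x\to0$ uniformly, by the first equality in (9). Hence $I_{x'}\rho_{x'}\to I_x\rho_x$ uniformly. ∎

**Remark.** In the August 2008 version of [1], Theorem 2.7 asks only that each $G(\cdot,z)$ be $C^1$, in addition to (1) and (2). That is not enough, which is why Proposition 5 assumes differentiability in $E_p$.

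Take $H=\mathbb R$, $A=f=B=0$, and let $m$ be counting measure on $\mathbb N$. Put $G(x,n)=4^{-n}\phi(4^nx)$, where $0\le\phi\in C_c^\infty(\frac12,2)$ and $\phi(1)=1$. The supports are disjoint, so $G$ is Lipschitz into every $\ell^r$. For $x\le0$ we have $u^x\equiv x$. For $x=4^{-n}$, with probability $e^{-T}$ no jump has mark $n$. On that event $u^x(T)/x=\psi(T)<1$, where $\psi'=-\phi(\psi)$ and $\psi(0)=1$. So the solution map has no Gâteaux derivative at $0$.

## References

[1] C. Marinelli, C. Prévôt, M. Röckner, *Regular dependence on initial data for stochastic evolution equations with multiplicative Poisson noise*, arXiv:0808.1509. Theorem numbers refer to the August 2008 version.

[2] P. Kotelenez, *A stopped Doob inequality for stochastic convolution integrals and stochastic evolution equations*, Stochastic Anal. Appl. 2 (1984), 245–265.

[3] M. Veraar, J. van Winden, *No free lunch for continuity of stochastic convolutions*, arXiv:2609.12688, §1.1.

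[4] E. Hausenblas, J. Seidler, *A note on maximal inequality for stochastic convolutions*, Czechoslovak Math. J. 51 (2001), 785–790.

[5] C. Marinelli, M. Röckner, *On maximal inequalities for purely discontinuous martingales in infinite dimensions*, arXiv:1308.2648.

[6] C. Marinelli, L. Scarpa, *Fréchet differentiability of mild solutions to SPDEs with respect to the initial datum*, arXiv:1812.09949.

[7] J. Zhu, Z. Brzeźniak, E. Hausenblas, *Maximal inequalities for stochastic convolutions driven by compensated Poisson random measures in Banach spaces*, Ann. Inst. H. Poincaré Probab. Statist. 53 (2017), 937–956.

[8] J. Zhu, Z. Brzeźniak, W. Liu, *Maximal inequalities and exponential estimates for stochastic convolutions driven by Lévy-type processes in Banach spaces with application to stochastic quasi-geostrophic equations*, arXiv:1907.11867.

[9] J. van Neerven, M. Veraar, *Maximal inequalities for stochastic convolutions and pathwise uniform convergence of time discretisation schemes*, arXiv:2006.06964.

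[10] P. Zorin-Kranich, *$A_1$ Fefferman–Stein inequality for maximal functions of martingales in uniformly smooth spaces*, arXiv:2106.07281.

[11] M. Beiglböck, P. Siorpaes, *Pathwise versions of the Burkholder–Davis–Gundy inequality*, arXiv:1305.6188.
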